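\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sD}{\mathsf{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solenoids and free minimal actions]{Solenoids and free minimal actions of the solvable Lie groups $Sol(a,b)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R30; Secondary 37B52, 20F65.}

\begin{abstract}
Every group $Sol(a,b)$ has a free, minimal and uniquely ergodic action with a Cantor transversal. We show that the slopes $|b/a|$ for which a free minimal action can come from a tiling of finite local complexity form a dense but countable set. For tilings arranged in horizontal layers, they are exactly the quotients of logarithms of algebraic numbers. We also construct minimal laminations whose leaves have a Cantor set of ends and are not quasi-isometric to Cayley graphs.
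\end{abstract}

\maketitle

\section{Introduction}

F.~Alcalde Cuesta, \'A.~Lozano Rojo and M.~Mart\'{\i}nez proved in \cite[Theorem~1]{ALM} that $Sol(a,b)$ acts freely and minimally on a compact metric space, with a Cantor transversal, when the \emph{slope} $\theta=|b/a|$ equals $\log n/\log 2$ for an integer $n\ge2$. Their space is the hull of a tiling of finite local complexity, and hence a \emph{solenoid} in the sense of R.~Benedetti and J.-M.~Gambaudo \cite{BG}. We study three questions that this result leaves open.

\begin{list}{}{\leftmargin=18pt}
\item[(1)] For which slopes is there a $Sol(a,b)$-solenoid? Those of \cite{ALM} form a discrete set, so the leaves have only countably many quasi-isometry types. The existence problem for general Lie groups is raised in \cite[Remark~2.2]{BG}.
\medskip
\item[(2)] Which groups have free minimal actions with a Cantor transversal, if finite local complexity is not required?
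\medskip
\item[(3)] G.~Hector proposed that generic leaves of compact laminations are quasi-isometric to Cayley graphs. The counterexamples of \cite{ALM} have one end, and the case of a Cantor set of ends is stated there as an open problem.
\end{list}
\medskip

Our main result concerns (1), and it involves three countable sets of positive real numbers. The set $\sL$ consists of the quotients $\log\beta/\log\alpha$, where $\alpha,\beta>1$ are algebraic. The set $\sM$ consists of the numbers $s>0$ for which there is a finite strongly connected directed multigraph, with an algebraic number $r_e\in(0,1)$ on each edge $e$, such that the matrix
\[
 \Big(\sum_{e:\,i\to j}r_e^{\,s}\Big)_{i,j}
\]
has spectral radius $1$. These are the similarity dimensions of the graph directed constructions of \cite{MW} with algebraic ratios. An example is the root of $2^{-s}+3^{-s}=1$. Finally, $\sD$ consists of the positive roots of the equations
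\[
 n_1\alpha_1^s+\dots+n_m\alpha_m^s=0,
\]
where $m\ge 1$, the $n_j$ are nonzero integers and the $\alpha_j$ are distinct positive algebraic numbers. It contains $\sL$ and $\sM$. Theorem~\ref{thm:slopes} states that, for either sign of $b$:
\begin{list}{}{\leftmargin=18pt}
\item[(i)] there is a $Sol(a,b)$-solenoid made of horizontal layers, like those of \cite{ALM}, if and only if $\theta\in\sL$,
\item[(ii)] there is a $Sol(a,b)$-solenoid if $\theta$ or $1/\theta$ belongs to $\sM$,
\item[(iii)] there is no $Sol(a,b)$-solenoid unless $\theta$ or $1/\theta$ belongs to $\sD$.
\end{list}
So solenoids exist for a dense set of slopes, including all rational ones, and they fail to exist for all but countably many. An explicit forbidden slope is given in Remark~\ref{rem:explicit}. We do not know which of the remaining slopes allowed by (iii) occur. Appendix~A shows that countability is a general phenomenon: the connected Lie groups admitting a solenoid fall into countably many quasi-isometry classes.
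\medskip

The proof of (iii) moves the coordinates of a tiling by ring homomorphisms close to the identity. Galois conjugation of self-affine tilings goes back to Thurston and Kenyon, see \cite{KS}. Here the conjugates vary continuously. They produce monotone functions at infinity, and we play Lebesgue's differentiation theorem against a transcendence theorem of J.~Ax \cite{Ax}.
\medskip

There is no such obstruction in (2). By Theorem~\ref{thm:all}, every noncompact connected Lie group has a free minimal action with a Cantor transversal, and for $Sol(a,b)$ it can be made uniquely ergodic. This gives non-affable actions whose orbits have uncountably many quasi-isometry types. The first assertion is close to earlier work. Free minimal actions on compact spaces exist by a theorem of W.~Veech \cite{Veech}, and J.~\'Alvarez L\'opez and R.~Barral Lij\'o \cite{AB} obtained minimal transversely Cantor laminations with leaves isometric to any such group. We do not study affability in the unimodular case. Finally, Theorem~\ref{thm:ends} answers (3) in the negative.

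\section{The groups $Sol(a,b)$ and their solenoids}

Let $a>0$ and $b\neq0$. We put $a_1=a$, $a_2=-b$ and $\chi_i(z)=\exp(a_iz)$. The group $Sol(a,b)$ consists of the points $g=(x,z)$, where $x=(x_1,x_2)\in\R^2$ and $z\in\R$ is the \emph{height}, with the product
\[
 (x,z)(x',z')=\big(x_1+\chi_1(z)x_1',\ x_2+\chi_2(z)x_2',\ z+z'\big).
\]
Thus
\begin{equation}\label{eq:quotient}
 g^{-1}g'=\Big(\frac{x_1'-x_1}{\chi_1(z)},\ \frac{x_2'-x_2}{\chi_2(z)},\ z'-z\Big).
\end{equation}
It is unimodular only for $a=b$. By \cite[Theorems~1.2 and~1.3]{EFW}, the groups with $a>b>0$ are not quasi-isometric to finitely generated groups, and two of them are quasi-isometric only if they have the same slope. In Sections~\ref{Sconst}--\ref{Sslopes} we only use that $a_1a_2\neq0$. We may therefore exchange the two indices, which replaces $\theta$ by $1/\theta$.
\medskip

Let $G$ be a connected Lie group with identity $\one$ and a left invariant Riemannian metric. A \emph{$G$-solenoid} is a compact metric space with a free right action of $G$ and a finite atlas of flow boxes $U\times T$, with $U\subset G$ open and $T$ totally disconnected, whose changes of coordinates are of the form $(g,t)\mapsto(cg,\tau(t))$ with $c$ constant. A subset $\Lambda\subset G$ is a \emph{Delone set of finite type} if it is relatively dense and $\Lambda^{-1}\Lambda$ has finite intersection with each compact set.

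Take a finite union $T$ of local transversals of a solenoid, such that $T\cdot K$ is the whole space for some compact $K\subset G$. The \emph{return set} of a point $m$ is $\{g\in G\mid m\cdot g\in T\}$. A subset of $Sol(a,b)$ is \emph{layered} if its set of heights is uniformly discrete in $\R$. A solenoid is \emph{layered} if it has a layered return set.

The dictionary between solenoids and Delone sets is due to \cite[Section~2]{BG}. Aperiodicity can be obtained from a decoration, by the method used for countable groups in \cite{ABT}.

\begin{proposition}\label{prop:dictionary}
The return sets of a $G$-solenoid are Delone sets of finite type. Conversely, if $G$ is noncompact and contains a Delone set $\Lambda$ of finite type, then there is a minimal $G$-solenoid with a Cantor transversal, which is the hull of a tiling with finitely many decorated prototiles. It is layered if $G=Sol(a,b)$ and $\Lambda$ is layered.
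\end{proposition}

\begin{proof}
A leafwise path of bounded length is covered by a chain of boundedly many flow boxes, and only finitely many constants $c$ occur. This proves the first assertion.

Conversely, join the points of $\Lambda$ at distance at most $r$. For large $r$ this gives a connected graph of bounded degree. By \cite{AGHR} and compactness, its vertices can be colored with finitely many colors so that no simple path reads a word of the form $ww$. By finite type, the hull of the colored set is compact, and the patches of its elements are translates of patches of $\Lambda$. So all these elements are colored with the same property, and they are layered if $\Lambda$ is.

Suppose that $g\neq\one$ preserves one of them. Choose a vertex $p_0$ minimizing the graph distance $n\geq1$ from $p_0$ to $gp_0$, and a geodesic $p_0,\dots,p_n=gp_0$. An equality $p_i=gp_j$ with $i,j<n$ would contradict the choice of $n$. Hence $p_0,\dots,p_{n-1},gp_0,\dots,gp_{n-1}$ is a simple path reading a word $ww$, which is impossible. The action on the hull is therefore free.

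The colored sets containing $\one$ form a totally disconnected transversal with locally constant return times, so any minimal subset of the hull is a solenoid. Its transversal has no isolated point, since otherwise it would be a single orbit and $G$ would be compact. The tiles are the Voronoi cells, decorated with their centers and colors.
\end{proof}

\section{Constructing Delone sets of finite type in $Sol(a,b)$}\label{Sconst}

We start from a model set in the sense of Y.~Meyer \cite{Meyer}. Let $k\subset\R$ be a number field. Its ring of integers is a cocompact lattice in $\R\times W$, where $W$ is the product of the other archimedean completions. Hence the set $E$ of integers of $k$ whose image in $W$ lies in a fixed large ball is relatively dense in $\R$. For each $c\in k$, the elements of $cE-E$ have a common denominator and bounded images in $W$. So $cE-E$ is locally finite in $\R$.

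Let $H=\R\rtimes_{\chi_1}\R$ be the affine group obtained by forgetting $x_2$.

\begin{proposition}\label{prop:lift}
Let $\Lambda_1\subset H$ be a Delone set of finite type such that $\chi_2(z)\in k$ for all $(x_1,z)\in\Lambda_1$. Then
\[
 \Lambda=\{\,(x_1,\chi_2(z)\xi,z)\mid (x_1,z)\in\Lambda_1,\ \xi\in E\,\}
\]
is a Delone set of finite type in $Sol(a,b)$. In particular, if $\theta\in\sL$, then $Sol(a,b)$ contains a layered Delone set of finite type.
\end{proposition}

\begin{proof}
Relative density follows from that of $\Lambda_1$ and $E$. By \eqref{eq:quotient}, the second coordinate of an element of $\Lambda^{-1}\Lambda$ is $\chi_2(z'-z)\xi'-\xi$. In a compact set, the first and third coordinates take finitely many values. Then so does the second, because the sets $cE-E$ are locally finite.

If $\theta\in\sL$, there is $u>0$ such that $\chi_1(u)$ and $\chi_2(u)$ lie in a number field $k$. The same argument shows that $\Lambda_1=\{(\chi_1(nu)\xi,nu)\mid n\in\Z,\ \xi\in E\}$ is a Delone set of finite type in $H$. The resulting set $\Lambda$ is layered.
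\end{proof}

Only $\chi_2$ has to take algebraic values in this construction. We now exploit the freedom left for $\chi_1$.

\begin{proposition}\label{prop:graph}
If $\theta$ or $1/\theta$ belongs to $\sM$, then $Sol(a,b)$ contains a Delone set of finite type.
\end{proposition}

\begin{proof}
We may assume that $s=|a_1/a_2|\in\sM$. Take a graph as in the definition of $\sM$, and let $\Gamma$ be the multiplicative group generated by the numbers $r_e^s$. If $\chi_1(z)\in\Gamma$, then $\chi_2(z)=\chi_1(z)^{\pm1/s}$ lies in the number field generated by the $r_e$. By Proposition~\ref{prop:lift}, it is enough to find a Delone set of finite type in $H$ on which $\chi_1$ takes values in $\Gamma$.

The Perron--Frobenius theorem gives numbers $\ell_i>0$ with $\ell_i=\sum_{e:\,i\to j}r_e^s\ell_j$. A vertex $o$ for which $\ell_o$ is maximal has at least two outgoing edges. Let $u$ and $v$ be closed walks at $o$ beginning with different edges. For any walk $\pi$ from $i$ to $o$, the walks $\pi uv$ and $\pi vu$ are distinct, and they have the same length and the same product of ratios. Iterating the relation for $\ell_i$ up to this length, and placing these two terms first and last, we obtain
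\begin{equation}\label{eq:subdivision}
 \ell_i=\sum_{m=1}^{m_i}\gamma_{im}\,\ell_{j(i,m)},\qquad \gamma_{im}\in\Gamma\cap(0,1),
\end{equation}
where $m_i\ge2$, $j(i,1)=j(i,m_i)=o$ and $\gamma_{i1}=\gamma_{im_i}$. Put $\kappa=\gamma_{o1}$.

An interval of \emph{type} $i$ and \emph{size} $\gamma\in\Gamma$ is an interval of length $\gamma\ell_i$ with these two labels. It is cut into \emph{children}, from left to right, according to \eqref{eq:subdivision}. An interval $J$ of type $o$ and size $1$ contains in its interior a descendant of type $o$, namely the last child of its first child. Iterate on $J$ the expanding homothety that sends this descendant onto $J$. We get intervals exhausting $\R$, each a descendant of the next. Let $\mathcal H$ be the family of all their descendants. To $I\in\mathcal H$ we assign the point $p_I=(x_1,z)\in H$, where $x_1$ is its left endpoint and $\chi_1(z)$ is its size.

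For $\delta>0$, let $\mathcal H_\delta$ consist of the intervals of size at most $\delta$ whose parent has size greater than $\delta$. They tile $\R$, and their sizes are at least $\delta\min\gamma_{im}$. So the points $p_I$ are relatively dense in $H$.

Let $I,I'$ be consecutive intervals of $\mathcal H_\delta$. They descend from two consecutive children of some interval, through last children and first children respectively. The ratio of their sizes is therefore the product of a power of $\kappa$ and an element of a fixed finite set. As it is bounded away from $0$ and $\infty$, it takes finitely many values. Hence $p_I^{-1}p_{I'}$ lies in a finite set independent of $\delta$. The same holds when $I'$ is a child of $I$.

Finally, suppose that $p_I$ and $p_{I'}$ are at bounded distance, and that $I'$ has the smaller size $\delta$. Then $I'\in\mathcal H_\delta$. We can go from $I$ to $I'$ by passing boundedly many times to a child, until we reach $\mathcal H_\delta$, and then boundedly many times to a neighbor in $\mathcal H_\delta$. Thus $p_I^{-1}p_{I'}$ takes finitely many values.
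\end{proof}

\section{Deforming a Delone set of finite type}\label{Sdeform}

Let $\Lambda$ be any Delone set of finite type in $G=Sol(a,b)$, translated so that $\one\in\Lambda$. Choose for each $g\in G$ a nearest point $p(g)\in\Lambda$. We say that $g'$ is \emph{next to} $g$ if $g^{-1}g'\in[-1,1]^3$. The set
\[
 F=\{\,p(g)^{-1}p(g')\mid g'\text{ is next to }g\,\}
\]
is finite, and each point of $\Lambda$ is a product of elements of $F$. Let $A\subset\R$ be the group generated by the heights of the elements of $F$. Let $R\subset\R$ be the ring generated by their other coordinates and by $\chi_1(A)\cup\chi_2(A)$. Both are finitely generated, and $\Lambda\subset R^2\times A$.

We regard $A$ as a lattice in the finite dimensional space $V=A\otimes_\Z\R$. We write $S_\R\subset V$ for the span of a subgroup $S\subset A$, and $\iota:V\to\R$ for the linear extension of the inclusion $A\subset\R$. Let
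\[
 h:G\to A\subset V
\]
send $g$ to the height of $p(g)$. Then $\iota(h(x,z))-z$ is bounded, and $h(g')-h(g)$ lies in a finite set when $g'$ is next to $g$.

Consider a ring homomorphism $\sigma:R\to\R$ which is close to the inclusion on a finite set of generators. For $i=1,2$, the formula
\[
 \lambda_i^\sigma(u)=\log\frac{\sigma(\chi_i(u))}{\chi_i(u)},\qquad u\in A,
\]
defines a linear form on $V$, which tends to $0$ as $\sigma$ tends to the inclusion. We call \emph{$x_i$-lines} and \emph{vertical lines} the lines of $G$ along which only $x_i$, respectively only $z$, varies.

\begin{proposition}\label{prop:geometry}
Let $\{i,j\}=\{1,2\}$. For all $\sigma$ close enough to the inclusion, the function $\lambda_i^\sigma\circ h$ has the following properties.
\begin{list}{}{\leftmargin=18pt}
\item[(a)] If its oscillation on $x_i$-lines is uniformly bounded, then it is bounded on each vertical line.
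\item[(b)] If $a_j/a_i<1$, then its oscillation on each $x_j$-line is at most $\log3$.
\item[(c)] There is $x\in\R^2$ such that $\lambda_i^\sigma(h(x,z))$ is bounded above as $\chi_i(z)\to0$.
\end{list}
\end{proposition}

\begin{proof}
Put $\rho=\exp(\lambda_i^\sigma\circ h)$. We first show that $\rho$ is comparable to the difference quotients of a function on $\R^2$. For $q\in\Lambda$, consider the affine function
\[
 f_q(t)=\sigma(x_i(q))+\rho(q)\,(t-x_i(q)).
\]
If $q'=qc\in\Lambda$ with $c\in F$, then $x_i(q')=x_i(q)+\chi_i(z(q))x_i(c)$. Applying $\sigma$ to this equality, we find
\[
 f_{q'}(t)-f_q(t)=\rho(q)\chi_i(z(q))\big(\sigma(x_i(c))-x_i(c)\big)+\big(\rho(q')-\rho(q)\big)\big(t-x_i(q')\big).
\]
For $g=(x,z)$, set $\xi(g)=f_{p(g)}(x_i)$. Let $g'=(x',z')$ be next to $g$, and take $q=p(g)$, $q'=p(g')$ and $t=x_i'$ above. Both $\chi_i(z(q))$ and $|x_i'-x_i(q')|$ are at most a constant times $\chi_i(z)$. Since $F$ is finite, given $\varepsilon>0$, every $\sigma$ close enough to the inclusion satisfies
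\begin{equation}\label{eq:step}
 \Big|\log\frac{\rho(g')}{\rho(g)}\Big|\le\varepsilon,\qquad
 \big|\xi(g')-\xi(g)-\rho(g)(x_i'-x_i)\big|\le\varepsilon\rho(g)\chi_i(z)
\end{equation}
for all such pairs $g,g'$.

Take $\varepsilon\le|a_i|/2$. A vertical step of length $1$, in the direction where $\chi_i$ decreases, multiplies $\rho\chi_i$ by at most $\exp(-|a_i|/2)$. Summing a geometric series, we see that $\xi(x,z)$ has a limit $\Phi(x)$ as $\chi_i(z)\to0$, and that
\[
 |\xi(x,z)-\Phi(x)|\le C\varepsilon\rho(x,z)\chi_i(z),
\]
where $C$ depends only on $a_i$. For small $\varepsilon$, this and \eqref{eq:step} give
\begin{equation}\label{eq:Phi}
 \big|\Phi(x')-\Phi(x)-\rho(x,z)(x_i'-x_i)\big|\le\tfrac12\rho(x,z)\chi_i(z)
\end{equation}
whenever $|x_1'-x_1|\le\chi_1(z)$ and $|x_2'-x_2|\le\chi_2(z)$. In particular, if $\e_1,\e_2$ is the standard basis of $\R^2$, then
\begin{equation}\label{eq:slope}
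 \tfrac12\rho(x,z)\le\frac{\Phi(x+\chi_i(z)\e_i)-\Phi(x)}{\chi_i(z)}\le\tfrac32\rho(x,z).
\end{equation}

(a) Suppose that $\chi_i(z')=N\chi_i(z)$ for a positive integer $N$. The difference quotient in \eqref{eq:slope} at $(x,z')$ is the mean of $N$ difference quotients at points of the $x_i$-line through $(x,z)$. By hypothesis, $\log\rho(x,z')-\log\rho(x,z)$ is then uniformly bounded. Any pair of heights is brought to this form, possibly after exchanging them, by moving one of them at most $\log 2/|a_i|$. This changes $\log\rho$ by a bounded amount.

(b) Let $x$ and $x'$ differ only in the coordinate $x_j$. Cut the segment between them into at most $1+|x_j'-x_j|/\chi_j(z)$ pieces of length at most $\chi_j(z)$. On this segment $\rho(\cdot,z)=O(\exp(\varepsilon|z|))$ by \eqref{eq:step}, so \eqref{eq:Phi} gives
\[
 |\Phi(x')-\Phi(x)|=O\Big(\exp(\varepsilon|z|)\big(\chi_i(z)+\chi_i(z)^{1-a_j/a_i}\big)\Big).
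\]
If we also require $\varepsilon<|a_i-a_j|$, the right side tends to $0$ with $\chi_i(z)$. So $\Phi$ does not depend on $x_j$, and (b) follows from \eqref{eq:slope}.

(c) By \eqref{eq:slope}, the function $t\mapsto\Phi(t\e_i)$ is increasing. By Lebesgue's theorem it has a finite derivative at some $t$. Then \eqref{eq:slope} shows that $\rho(t\e_i,z)$ stays bounded as $\chi_i(z)\to0$.
\end{proof}

Next we need enough homomorphisms $\sigma$. Put
\[
 B_i=\{\,u\in A\mid\chi_i(u)\text{ is algebraic}\,\}.
\]
We use the following case of \cite[Theorem~3]{Ax}. If $y_1,\dots,y_n$ are complex power series in variables $w_l$, without constant term and linearly independent over $\Q$, then
\begin{equation}\label{eq:Ax}
 \operatorname{tr.deg}_\C\C(y_1,\dots,y_n,\exp y_1,\dots,\exp y_n)\ge n+\operatorname{rank}(\partial y_k/\partial w_l).
\end{equation}

\begin{proposition}\label{prop:algebra}
Let $S\subset A$ be a subgroup, possibly trivial, having a basis whose image under $\chi_i$ is algebraically independent over $\Q$. There is an analytic family of ring homomorphisms $\sigma_w:R\to\R$, defined for $w=(w_0,\dots,w_m)$ near $0\in\R^{m+1}$, such that $\sigma_0$ is the inclusion and the forms $\lambda^w=\lambda_i^{\sigma_w}$ satisfy:
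\begin{list}{}{\leftmargin=18pt}
\item[(a)] $\lambda^w=0$ on $B_i$, and $\lambda^w=w_0\iota$ on $S$;
\item[(b)] if $v\in V$ and $\lambda^w(v)=0$ for all small $w$, then $v\in(B_i)_\R+(S_\R\cap\ker\iota)$.
\end{list}
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_r$ be the given basis of $S$. Choose $u_{r+1},\dots,u_{r+m}\in A$ so that the numbers $t_k=\chi_i(u_k)$, $k\le r+m$, form a transcendence basis of $\Q(\chi_i(A))$. These $u_k$ are linearly independent modulo $B_i$. We complete them to elements $u_1,\dots,u_n$ of $A$ which give a basis of $(A/B_i)\otimes\Q$. We also complete $t_1,\dots,t_{r+m}$ to a transcendence basis $t=(t_1,\dots,t_d)$ of the field of fractions $K$ of $R$.

Apply the implicit function theorem to the minimal polynomial of a primitive element of $K$ over $\Q(t)$. This embeds $K$ in the ring of germs of real analytic functions at $t\in\R^d$, so that $t_k$ becomes the $k$-th coordinate and each element of $K$ is the value of its germ at $t$. Since $R$ is finitely generated, evaluation at any point close to $t$ is a ring homomorphism $R\to\R$. Let $\sigma_w$ be evaluation at the point $t(w)$ given by
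\[
 t_k(w)=\begin{cases}t_k\exp(w_0u_k)&\text{if }k\le r,\\ t_k\exp(w_{k-r})&\text{if }r<k\le r+m,\\ t_k&\text{if }k>r+m.\end{cases}
\]
The germs of algebraic numbers are constant, so (a) holds.

For (b), put $y_k(w)=\lambda^w(u_k)$ for $k\le n$. The functions $t_1(w),\dots,t_{r+m}(w)$ are algebraically independent over $\C$, because distinct monomials in them are multiples of exponentials of distinct linear forms. For each $u\in A$ there is an integer polynomial $P$, of positive degree in its last variable, such that $P(t_1,\dots,t_{r+m},\chi_i(u))=0$. Then
\begin{equation}\label{eq:relation}
 P\big(t_1(w),\dots,t_{r+m}(w),\chi_i(u)\exp\lambda^w(u)\big)=0.
\end{equation}
Hence $\C(\exp y_1,\dots,\exp y_n)$ has transcendence degree $r+m$. Moreover, if $\lambda^w(u)$ vanishes identically, \eqref{eq:relation} shows that each coefficient of $P$, viewed as a polynomial in its first $r+m$ variables, vanishes at $\chi_i(u)$. In that case $u\in B_i$. So $y_1,\dots,y_n$ are linearly independent over $\Q$.

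Put $\eta=\min(r,1)$. Since $y_k=w_0u_k$ for $k\le r$ and $y_{r+l}=w_l$ for $1\le l\le m$, the rank in \eqref{eq:Ax} is at least $m+\eta$. It follows that $\C(y_1,\dots,y_n)$ has transcendence degree at least $n-r+\eta$. The real span of the germs $y_k$ has at least this dimension. As $\dim V=n+\operatorname{rank}B_i$, the linear map sending $v\in V$ to the germ of $w\mapsto\lambda^w(v)$ has a kernel of dimension at most $\operatorname{rank}B_i+r-\eta$. By (a), this kernel contains $(B_i)_\R\oplus(S_\R\cap\ker\iota)$, which has exactly that dimension.
\end{proof}

\section{The slopes of $Sol(a,b)$-solenoids}\label{Sslopes}

We can now prove the result described in the introduction.

\begin{theorem}\label{thm:slopes}
Let $a>0$, $b\ne0$ and $\theta=|b/a|$.
\begin{list}{}{\leftmargin=22pt}
\item[(i)] There is a layered $Sol(a,b)$-solenoid if and only if $\theta\in\sL$.
\item[(ii)] If $\theta$ or $1/\theta$ belongs to $\sM$, there is a $Sol(a,b)$-solenoid.
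\item[(iii)] If there is a $Sol(a,b)$-solenoid, then $\theta$ or $1/\theta$ belongs to $\sD$.
\end{list}
The solenoids in \textup{(i)} and \textup{(ii)} can be chosen to be hulls of tilings with finitely many prototiles, with a free minimal action and a Cantor transversal. In particular, the slopes of $Sol(a,b)$-solenoids form a countable dense subset of $(0,\infty)$.
\end{theorem}

\begin{proof}
The existence statements follow from Propositions~\ref{prop:dictionary}, \ref{prop:lift} and~\ref{prop:graph}. For the others, let $\Lambda$ be a return set of a solenoid, and keep the notation of Section~\ref{Sdeform}. For fixed $x$, the vectors $h(x,z)/z\in V$ are bounded as $|z|\to\infty$. We call their accumulation points, for any $x$, \emph{drifts}. Drifts exist, and each drift $v$ satisfies $\iota(v)=1$. If $\lambda$ is a linear form and $\lambda\circ h$ is bounded on each vertical line, then $\lambda$ vanishes on all drifts.
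\medskip

(i) Suppose that $\Lambda$ is layered. On each horizontal plane $h$ takes at most $N$ values, with $N$ independent of the plane. Two points of the plane are joined by a chain in the plane in which each point is next to the previous one. Erasing the loops in the sequence of values of $h$, we see that any two values differ by a sum of at most $N$ heights of elements of $F$. So $h$ has uniformly bounded oscillation in $V$ on horizontal planes.

By Proposition~\ref{prop:geometry}(a), the forms $\lambda_1^\sigma$ and $\lambda_2^\sigma$ vanish on drifts for all $\sigma$ close to the inclusion. By Proposition~\ref{prop:algebra} with $S=0$, drifts belong to $(B_1)_\R\cap(B_2)_\R=(B_1\cap B_2)_\R$. Hence there is $u\ne0$ such that $\chi_1(u)$ and $\chi_2(u)$ are both algebraic, and $\theta=|\log\chi_2(u)/\log\chi_1(u)|\in\sL$.
\medskip

(iii) Suppose that neither $\theta$ nor $1/\theta$ belongs to $\sD$. Then, for $\{i,j\}=\{1,2\}$, the image under $\chi_i$ of a basis of $B_j$ is algebraically independent. Indeed, a polynomial relation would read $\sum n_u\chi_j(u)^{a_i/a_j}=0$, where the $\chi_j(u)$ are distinct positive algebraic numbers. Since $1\in\sD$, we also have $a_1\ne a_2$. Exchanging the indices if necessary, we may assume that $a_2/a_1<1$. We now apply Proposition~\ref{prop:algebra} three times.

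First take $i=1$ and $S=0$. The forms $\lambda_1^{\sigma_w}$, for small $w$, span the space of linear forms vanishing on $B_1$. By Proposition~\ref{prop:geometry}(b), if $\lambda$ is any form in this space, then $\lambda\circ h$ has uniformly bounded oscillation on $x_2$-lines. The same is true of $\iota\circ h$.

Next take $i=2$ and $S=B_1$. The form $\lambda_2^{\sigma_w}-w_0\iota$ vanishes on $B_1$, so $\lambda_2^{\sigma_w}\circ h$ has uniformly bounded oscillation on $x_2$-lines. By Proposition~\ref{prop:geometry}(a), $\lambda_2^{\sigma_w}$ vanishes on drifts for all small $w$. Thus each drift can be written as
\begin{equation}\label{eq:drift}
 v=v_1+v_2,\qquad v_1\in(B_1)_\R,\quad v_2\in(B_2)_\R,\quad\iota(v_1)=0,\quad\iota(v_2)=1.
\end{equation}

Finally take $i=1$ and $S=B_2$, and fix a small $w$ with $w_0a_1<0$. The form $\lambda=\lambda_1^{\sigma_w}$ vanishes on $B_1$ and equals $w_0\iota$ on $B_2$. By \eqref{eq:drift}, it takes the value $w_0$ on every drift. So $\lambda(h(x,z))/z\to w_0$ as $|z|\to\infty$, for every $x$. When $\chi_1(z)\to0$ we have $w_0z\to+\infty$, and therefore $\lambda(h(x,z))\to+\infty$ for every $x$. This contradicts Proposition~\ref{prop:geometry}(c).
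\end{proof}

\begin{remark}\label{rem:explicit}
Let $q_1=2$ and $q_{k+1}=2^{2^{q_k}}$. There is no solenoid of slope $\theta=\sum_k1/q_k$. Indeed, suppose that $f(s)=\sum_{j=1}^mn_j\alpha_j^s$ vanishes at $s_0=\theta^{\pm1}$. The partial sums give rationals $s_k\ne s_0$, with denominators at most $q_k$, such that $|s_k-s_0|=O(1/q_{k+1})$. For large $k$, $f(s_k)$ is a nonzero algebraic number of degree $O(q_k^m)$ and bounded absolute logarithmic height. Liouville's inequality gives $|f(s_k)|\ge\exp(-Cq_k^m)$, whereas $|f(s_k)|=O(1/q_{k+1})$. These estimates are incompatible.
\end{remark}

\begin{remark}
By the Gelfond--Schneider theorem, an algebraic slope is the slope of a layered solenoid if and only if it is rational.
\end{remark}

\section{Free minimal actions for every slope}

The arithmetic obstruction disappears when the changes of coordinates may depend continuously on the transverse variable. Recall that a transversely Cantor lamination is \emph{affable} if the relation induced on a complete transversal is orbit equivalent to an AF relation \cite{GPS}. As in \cite{AB}, we combine a coloring with a totally disconnected extension.

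\begin{theorem}\label{thm:all}
Every noncompact connected Lie group $G$ acts freely and minimally on a compact metric space so that the orbits form a transversely Cantor lamination. If $G$ is not unimodular, this lamination is not affable. If $G=Sol(a,b)$, with any $a>0$ and $b\neq0$, the action can be chosen uniquely ergodic.
\end{theorem}

\begin{proof}
Call $\Lambda\subset G$ a \emph{net} if distinct points of $\Lambda$ are at distance at least $1$, and each point of $G$ is at distance at most $1$ from $\Lambda$. Nets form a compact metrizable space in the Chabauty topology. Let $\pi$ be a continuous map from a Cantor set $C_0$ onto this space. For $n\ge1$, let $C_n$ be a finite set with more elements than any net has in a ball of radius $n$. Put $C=\prod_{n\ge0}C_n$. Let $\Omega$ be the set of nets $\Lambda$ endowed with a map $\kappa=(\kappa_n):\Lambda\to C$ such that
\[
 \pi(\kappa_0(p))=p^{-1}\Lambda,\qquad \kappa_n(p)\ne\kappa_n(q)\ \text{ if }\ 0<d(p,q)<n.
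\]
Greedy coloring shows that $\Omega\neq\emptyset$. Identify each $\kappa$ with its graph, a closed subset of $G\times C$. Both conditions pass to limits, so $\Omega$ is compact and metrizable. The action $\omega\cdot g=g^{-1}\omega$ is free, because each $\kappa$ is injective.

Let $M\subset\Omega$ be a minimal set, and let $T$ be the compact set of its elements whose net contains $\one$. On a connected subset of $T$, the label $\kappa_0(\one)$ is constant. Then $\Lambda$ is constant, and hence so is each label $\kappa(p)$. Thus $T$ is totally disconnected. Let $U$ be the open ball of radius $1/2$ about $\one$. The action maps $T\times U$ homeomorphically onto the open set of elements of $M$ whose net meets $U$, and the translates of this flow box cover $M$. As in Proposition~\ref{prop:dictionary}, $T$ has no isolated point.

An AF relation has an invariant probability measure. By \cite[Theorem~3]{ALM}, a compact lamination defined by a locally free action of $G$ has a transverse invariant measure only if $G$ is unimodular. This proves the second assertion.
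\medskip

For $Sol(a,b)$ we use another model. Let $n_1=2$, and choose $n_2\in\{2,3\}$ so that the two numbers $\tau_i=(\log n_i)/a_i$ have irrational ratio. Let $\mathbb S_i=(\R\times\Z_{n_i})/\Z$ be the $n_i$-adic solenoid. It is a compact group containing $\R$ as a dense subgroup, and multiplication by $n_i$ is an automorphism of it. Let $X_i$ be the quotient of $\mathbb S_i\times\R$ by $(\xi,t)\sim(n_i\xi,t+\tau_i)$. Our group acts on $X_i$ by
\[
 (\xi,t)\cdot(x,z)=(\xi+\chi_i(t)x_i,\ t+z).
\]
The action on $X_1\times X_2$ covers a linear flow on the torus $\R/\tau_1\Z\times\R/\tau_2\Z$, which is the suspension of an irrational rotation. The suspension $Z$ of the corresponding Sturmian subshift is a free, minimal and uniquely ergodic extension of this flow.

Let $M$ be the fibered product of $X_1\times X_2$ and $Z$ over the torus. It is a bundle over $Z$ with fiber $\mathbb S_1\times\mathbb S_2$, so it is locally the product of a piece of orbit and a Cantor set. The subgroup $\R^2$ acts on each fiber by translations, as a dense subgroup. This action is free and minimal, and Haar measure is its only invariant probability measure. Together with the properties of $Z$, this shows that the action on $M$ is free and minimal, with at most one invariant probability measure. One exists because the group is amenable.
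\end{proof}

\section{Leaves with a Cantor set of ends}

Fix $a>b>0$, and let $M$, $T$ and $U$ be as in the first part of the previous proof, for $G=Sol(a,b)$. We apply to $M$ a version of the reflection construction of M.~Davis \cite{Davis}.

Choose finer and finer clopen partitions of $T$ which separate points. Let $W_n$ be the free product of copies of $\Z/2\Z$ indexed by the $n$-th partition, and let $\Pi$ be the product of the profinite completions of the $W_n$. For $t\in T$, let $s_t\in\Pi$ be the involution whose $n$-th coordinate is the generator indexed by the part containing $t$. It depends continuously on $t$. Since the $W_n$ are residually finite, no nonempty reduced word in the $s_t$ is trivial.

Let $D\subset U$ be a small smooth closed ball, and put $M_0=M\setminus T\cdot\operatorname{int}D$. Modify the metric near $\partial D$ so that it is a product on a collar. In $M_0\times\Pi$ identify
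\[
 (t\cdot g,\pi)\sim(t\cdot g,\pi s_t),\qquad t\in T,\ g\in\partial D,\ \pi\in\Pi.
\]
The involution $(t,\pi)\mapsto(t,\pi s_t)$ is continuous and has no fixed point. So the quotient is a compact lamination by $3$-manifolds without boundary, with totally disconnected transversals. Let $N(a,b)$ be one of its minimal sets.

\begin{theorem}\label{thm:ends}
For $a>b>0$, $N(a,b)$ is a compact minimal transversely Cantor lamination. Each of its leaves has a Cantor set of ends and is not quasi-isometric to any Cayley graph. Leaves corresponding to different slopes are not quasi-isometric.
\end{theorem}

\begin{proof}
A leaf $L$ is a locally finite union of \emph{pieces} $(O\cap M_0)\times\{\pi w\}$, where $O$ is an orbit in $M$ and $w$ runs over the group generated by the $s_t$ with $t\in O\cap T$. The pieces are glued along spheres according to the Cayley graph of this group, which is a tree. Each piece is uniformly quasi-isometric to $G$. It is isometrically embedded in $L$, since the projection $L\to O\cap M_0$ preserves lengths. The leaves are noncompact, so the transversals of $N(a,b)$ have no isolated points.

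Let $K\subset L$ be compact and connected. Any unbounded component of $L\setminus K$ contains a gluing sphere, and hence the side of this sphere that misses $K$. That side contains two disjoint unbounded sides of other spheres. So no end is isolated, and the ends form a Cantor set.

We claim that a quasi-isometry $\phi:L\to L'$ between two such leaves, possibly of different slopes, sends each piece $P$ within bounded Hausdorff distance of a unique piece. The bound will depend only on the constants of $\phi$. The argument is the one used for groups in \cite{PW}. Since $G$ is homogeneous and has one end, for each $r$ there is $r'$ such that any two points outside a ball of radius $r'$ in $G$ can be joined outside the concentric ball of radius $r$. Hence there is a uniform $r_0$ with the following property: for every gluing sphere $S\subset L'$, the points of $\phi(P)$ at distance greater than $r_0$ from $S$ all lie on one side of $S$. Orient the corresponding edge of the tree towards that side.

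An infinite oriented path would cross spheres leaving every compact set. A fixed point of $\phi(P)$ would eventually be far from them and on their wrong side. So there is a piece $P'$ towards which all adjacent edges point, and then $\phi(P)$ lies within $r_0$ of $P'$. No piece lies in a bounded neighborhood of another one. Applying the same argument to a quasi-inverse of $\phi$ therefore proves the claim. With \cite{EFW}, the claim gives the last assertion of the theorem.

Suppose now that $f$ is a quasi-isometry from $L$ to a finitely generated group $\Gamma$. By the claim, there are a constant $r$ and an action $*$ of $\Gamma$ on the set of pieces such that $\gamma f(P)$ is within Hausdorff distance $r$ of $f(\gamma*P)$. Let $\Gamma_P$ be the stabilizer of a piece $P$. For $\gamma\in f(P)$, the set $f(\gamma^{-1}*P)$ meets the ball of radius $r$ about the identity, and only finitely many pieces have this property. So $f(P)$ is contained in finitely many cosets $\Gamma_P\gamma$ with $\gamma\in f(P)$. Each of these cosets lies within $r$ of $f(P)$. Thus $\Gamma_P$, with the induced metric, is quasi-isometric to $P$, and hence to the geodesic space $G$. By the \v{S}varc--Milnor lemma, $\Gamma_P$ is finitely generated and its Cayley graphs are quasi-isometric to $G$. This contradicts \cite[Theorem~1.2]{EFW}.
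\end{proof}

\section*{Appendix A. Solenoids of arbitrary Lie groups}

No other family of Lie groups can provide solenoids whose leaves have uncountably many quasi-isometry types. The reason is that a finite amount of combinatorial information determines the type. The proof uses a developing map, in the spirit of the local-to-global rigidity of graphs studied in \cite{ST}.

\begin{theorem}\label{thm:countable}
The connected Lie groups which admit a solenoid fall into countably many quasi-isometry classes.
\end{theorem}

\begin{proof}
Let $\Lambda\subset G$ be a Delone set of finite type. Let $X$ be the quotient of $G$ by a maximal compact subgroup, with base point $o$ and an invariant Riemannian metric. It is simply connected and quasi-isometric to $G$. Scale the metric so that every point is within $1/2$ of $\Lambda o$, and let $U$ be the open unit ball about $o$. Consider the finite sets
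\[
 F=\{c\in\Lambda^{-1}\Lambda\mid d(o,co)<4\},\qquad F_0=\{c\in F\mid d(o,co)<2\}.
\]
For $p,q\in\Lambda$, write $p\sim q$ if $p^{-1}q\in F_0$, that is, if $pU$ meets $qU$. This graph is connected and quasi-isometric to $X$. We record the set $F$, its subset $F_0$, the relations $cc'=c''$ holding in $F$, and the family of subsets $p^{-1}\Lambda\cap F$ with $p\in\Lambda$. Up to isomorphism there are countably many such records. It is enough to show that, if $\phi:F'\to F$ is an isomorphism between the records of $\Lambda'\subset G'$ and $\Lambda\subset G$, then the graph $\Lambda'$ is quasi-isometric to $X$.

If $p\sim q\sim r$ in $\Lambda'$, then $\phi(p^{-1}r)=\phi(p^{-1}q)\phi(q^{-1}r)$. So the constants $\phi(p^{-1}q)$ form a cocycle for the cover of $X'$ by the connected sets $pU'$. As $X'$ is simply connected, there is $\psi:\Lambda'\to G$ with $\psi(p)^{-1}\psi(q)=\phi(p^{-1}q)$ whenever $p\sim q$.

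In the disjoint union of the balls $\{p\}\times\psi(p)U$, identify $(p,x)$ with $(q,x)$ when $p\sim q$. This relation is transitive. Indeed, if $p\sim q\sim r$ and $\psi(p)U$ meets $\psi(r)U$, then $\phi(p^{-1}r)\in F_0$, so $p\sim r$. The quotient $Y$ is connected, and its projection to $X$ is a local homeomorphism.

Let $W\subset X$ be an open ball of radius $1/4$, and let $(p,x)$ lie over $W$. The set $\phi(p^{-1}\Lambda'\cap F')$ is one of the recorded subsets of $F$. It therefore contains an element $c$ with $d(co,\psi(p)^{-1}x)\le1/2$, and necessarily $c\in F_0$. Writing $c=\phi(p^{-1}q)$, we get $q\sim p$ and $W\subset\psi(q)U$. Thus the preimage of $W$ is a union of sheets $\{q\}\times W$, any two of which are equal or disjoint in $Y$. Hence $Y\to X$ is a covering, and so a homeomorphism.

It follows that every point of $X$ is within $1/2$ of some $\psi(p)o$, and that $p\sim q$ if and only if $d(\psi(p)o,\psi(q)o)<2$. So $p\mapsto\psi(p)o$ is a quasi-isometry from the graph $\Lambda'$ to $X$.
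\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM}
F.~Alcalde Cuesta, \'A.~Lozano Rojo, and M.~Mart\'{\i}nez, \emph{Free minimal actions of solvable Lie groups which are not affable}, arXiv:2009.07931.

\bibitem{AGHR}
N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak, and O.~Riordan, \emph{Nonrepetitive colorings of graphs}, Random Structures Algorithms \textbf{21} (2002), 336--346.

\bibitem{AB}
J.~A. \'Alvarez L\'opez and R.~Barral Lij\'o, \emph{Realization of manifolds as leaves using graph colorings}, arXiv:2002.08662.

\bibitem{ABT}
N.~Aubrun, S.~Barbieri, and S.~Thomass\'e, \emph{Realization of aperiodic subshifts and uniform densities in groups}, Groups Geom. Dyn. \textbf{13} (2019), 107--129.

\bibitem{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BG}
R.~Benedetti and J.-M. Gambaudo, \emph{On the dynamics of $\mathbb G$-solenoids. Applications to Delone sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 673--691; arXiv:math/0208243.

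\bibitem{Davis}
M.~W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. (2) \textbf{117} (1983), 293--324.

\bibitem{EFW}
A.~Eskin, D.~Fisher, and K.~Whyte, \emph{Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs}, Ann. of Math. (2) \textbf{176} (2012), 221--260.

\bibitem{GPS}
T.~Giordano, I.~Putnam, and C.~Skau, \emph{Affable equivalence relations and orbit structure of Cantor dynamical systems}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 441--475.

\bibitem{KS}
R.~Kenyon and B.~Solomyak, \emph{On the characterization of expansion maps for self-affine tilings}, Discrete Comput. Geom. \textbf{43} (2010), 577--593.

\bibitem{MW}
R.~D. Mauldin and S.~C. Williams, \emph{Hausdorff dimension in graph directed constructions}, Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

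\bibitem{Meyer}
Y.~Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, Amsterdam, 1972.

\bibitem{PW}
P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. \textbf{77} (2002), 133--144.

\bibitem{ST}
M.~de la Salle and R.~Tessera, \emph{Characterizing a vertex-transitive graph by a large ball}, J. Topol. \textbf{12} (2019), 705--743.

\bibitem{Veech}
W.~A. Veech, \emph{Topological dynamics}, Bull. Amer. Math. Soc. \textbf{83} (1977), 775--830.

\end{thebibliography}
\end{document}
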